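# A direct proof that chiral equivariant cohomology distinguishes group actions on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Linshaw and Song proved that every compact connected simple Lie group has infinitely many smooth actions on one sphere with the same classical equivariant cohomology and pairwise distinct chiral equivariant cohomology. We give a short proof from the definitions. A closed formula contracts the positive-weight chiral complex away from the fixed points. The actions come from one explicit surgery, without Oliver's theorem on actions on disks.

## 1. Introduction

Let $G$ be a compact connected Lie group of dimension $m$ with simple Lie algebra $\mathfrak g$. For a $G$-manifold $M$, write
$$\mathbf H(M)=\mathbf H^*_G(\mathcal Q'(M))=\bigoplus_{p,w}\mathbf H^p(M)[w]$$
for its chiral equivariant cohomology [LL, LLS2]. This is a vertex algebra graded by degree $p$ and weight $w$.

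**Theorem.** *There are smooth $G$-manifolds $M_0,M_1,M_2,\dots$, each diffeomorphic to the standard sphere $S^{m^2+m-1}$, with the following properties.*

1. *For every commutative ring $R$, the graded $H^*(BG;R)$-algebras $H^*_G(M_r;R)$ are all isomorphic.*
2. *$\dim\mathbf H^4(M_r)[1]=(2r+1)a$, where $a$ is a positive integer depending only on $G$.*

*In particular, the $\mathbf H(M_r)$ are pairwise non-isomorphic, even as bigraded vector spaces.*

### Previous work

Apart from the explicit numbers and the arbitrary coefficients, this is the main theorem of Lian, Linshaw and Song [LLS3, Theorem 1.7]. Theirs is the only proof I know. (They also have a proceedings article on the subject [LLS4], whose text I have not seen.)

Their proof develops Mayer–Vietoris sequences, homotopy invariance through relative derivations, and a quasi-conformal structure. It computes $\mathbf H(G/H)$ for every closed subgroup $H$, and glues over orbits to localize positive weights to $M^G$. The actions come from Oliver's theorem [O] that every finite complex is homotopy equivalent to the fixed set of a $G$-action on a disk. The classical rings are compared using equivariant formality [GKM], torus localization and Weyl invariants.

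### What is new

* **A global formula for the homotopy (§3).** Inverting one Gram matrix gives a contracting homotopy on all of $M\setminus M^G$. This removes the computation for homogeneous spaces and the gluing over orbits. Localization then follows from the usual Poincaré lemma argument.
* **Explicit spheres (§5).** One surgery on a product of two linear spheres gives a sphere with three fixed circles. This replaces Oliver's theorem and gives the dimension $m^2+m-1$.
* **No computation of the classical rings (§6).** Every $M_r$ maps equivariantly, with degree $\pm1$, to the same linear sphere.

Several ideas are borrowed. Correcting $\beta\partial c$ by a coboundary, and using a term of type $\beta bc$ to do so, come from [LLS3, §§4–5]. Connected sums and collapse maps occur in [LLS3, §7.2]. The map in Lemma 6 is the Becker–Gottlieb transfer construction [BG]. Building exotic actions from equivariant self-maps of linear spheres goes back to Conner–Floyd and Hsiang–Hsiang; see [B, I.8].

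From the chiral literature we use only the construction of the complex, recalled in §2. The other inputs are textbook topology.

## 2. The complex

We follow [LL, LLS2]; see also the summary in [L, §3]. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant inner product, and fix an orthonormal basis $\xi_i$. Repeated basis indices are summed. The constants $f_{ijk}=([\xi_i,\xi_j],\xi_k)$ are totally antisymmetric. All complexes are over $\mathbb C$, and brackets of operators are supercommutators.

In a vertex algebra, $u(n)$ denotes the $n$th mode of $u$, and $uv=u(-1)v$. The operator $u(n)$ changes weight by $\operatorname{wt}u-n-1$. We use the standard rules
$$(\partial u)(n)=-n\,u(n-1),\qquad (uv)(n)=\sum_{k\in\mathbb Z}:\!u(k)v(n-1-k)\!:,$$
$$[u(n),v(k)]=\sum_{j\ge0}\binom nj\,(u(j)v)(n+k-j).\tag{1}$$
A vertex algebra differential $d$ satisfies $[d,u(n)]=(du)(n)$. We write $N$ for the operator that multiplies by the weight.

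**The semi-infinite Weil algebra $\mathcal W$.** Its generators $b^\xi,c^\xi,\beta^\xi,\gamma^\xi$ are linear in $\xi\in\mathfrak g$. They have degrees $-1,1,-2,2$ and weights $1,0,1,0$. We abbreviate $b^{\xi_i}$ to $b^i$, and so on. The nonzero brackets of their modes are given by
$$[b^\xi(n),c^\eta(k)]=[\beta^\xi(n),\gamma^\eta(k)]=(\xi,\eta)\,\delta_{n+k,-1}.$$
The nonnegative modes kill $1$, and the negative modes freely generate $\mathcal W$ from $1$. Hence each $\mathcal W^p[w]$ is finite-dimensional, and $\mathcal W^p[0]=0$ for $p<0$. The differential, called $J(0)+K(0)$ in [LL], is
$$dc^\eta=\gamma^\eta+\tfrac12c^ic^{[\xi_i,\eta]},\qquad d\gamma^\eta=c^i\gamma^{[\xi_i,\eta]},\qquad d\beta^\eta=-b^\eta+c^i\beta^{[\xi_i,\eta]},$$
$$db^\eta=b^{[\eta,\xi_i]}c^i-\beta^{[\eta,\xi_i]}\gamma^i.$$

**The algebra $\mathcal Q'(M)$.** This is the subalgebra of the chiral de Rham complex $\mathcal Q(M)$ generated by the differential forms $\Omega(M)$. It is a supercommutative algebra with an even derivation $\partial$. In a chart it is freely generated over the smooth functions by
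$$\partial^kx^a\quad(k\ge1,\ \text{degree }0),\qquad \partial^kdx^a\quad(k\ge0,\ \text{degree }1),$$
both of weight $k$. The de Rham differential and pullbacks of forms extend to $\mathcal Q'$ by commuting with $\partial$. For a vector field $X$ and $n\ge0$, the operator $\iota_X(n)$ is the odd derivation with
$$\iota_X(n)\,\partial^k\sigma=\frac{k!}{(k-n)!}\,\partial^{k-n}\iota_X\sigma\qquad(\sigma\in\Omega(M)),\tag{2}$$
read as zero for $k<n$.

**The basic complex.** A $G$-action gives a Lie algebra homomorphism $\xi\mapsto\xi_M$ to vector fields. On $\mathcal W\otimes\mathcal Q'(M)$, with total differential $d$, put
$$\iota_\xi(n)=b^\xi(n)+\iota_{\xi_M}(n),\qquad L_\xi(n)=[d,\iota_\xi(n)]\qquad(n\ge0).$$
These are modes of elements of $\mathcal W\otimes\mathcal Q(M)$, so (1) applies to them. The $L_\xi(0)$ generate the action of $G$. The formula for $db^\xi$ gives
$$[L_\xi(n),u^\eta(k)]=u^{[\xi,\eta]}(n+k)\qquad(u=b,c,\beta,\gamma).\tag{3}$$

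An element $x$ is *horizontal* if all $\iota_\xi(n)$ kill it. It is *basic* if all $L_\xi(n)$ kill it too, or equivalently if $x$ and $dx$ are both horizontal. By definition, $\mathbf H(M)$ is the cohomology of the complex of basic elements. By (2), equivariant pullbacks and multiplication by invariant functions preserve basic elements.

We need two known identities, whose proofs we include. An operator is *local* if it commutes with restriction to open sets.

**Lemma 1.** (i) *There is a local operator $s$ on $\mathcal Q'(M)$, of degree $-1$ and weight $0$, with $[d,s]=N$ and $[s,\iota_X(n)]=0$. In particular, $H^*(\mathcal Q'(M),d)=H^*(M)$.*

(ii) *On $\mathcal W$ we have $[d,(\beta^i\partial c^i)(1)]=N$.*

*Proof.* (i) In a chart, let $s$ be the odd derivation that kills all elements of degree $0$ and sends $\partial^kdx^a$ to $k\,\partial^kx^a$. The derivations $[d,s]$ and $N$ agree on functions and generators, so they are equal. Thus $s(u)=0$ and $s(du)=Nu$ for all $u$ of degree $0$. These conditions determine $s$ independently of the chart. The derivation $[s,\iota_X(n)]$ has degree $-2$, so it kills functions and generators.

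(ii) The cubic terms in $d(\beta^j\partial c^j)$ are $f_{ijk}\beta^kc^i\partial c^j$ and $f_{ijk}\beta^jc^i\partial c^k$, which cancel. What remains is $\beta^j\partial\gamma^j-b^j\partial c^j$. Its mode of index $1$ is
$$\sum_{k\in\mathbb Z}k\,\big(:\!\beta^j(k)\gamma^j(-k-1)\!:-:\!b^j(k)c^j(-k-1)\!:\big).$$
This operator counts each negative mode in a monomial with its weight, so it equals $N$. ∎

## 3. A contracting homotopy away from the fixed points

Let $U=M\setminus M^G$, and choose an invariant Riemannian metric $\langle\,,\rangle$. Define functions
$$B_{ij}=\big\langle[\xi_i,\xi_k]_M,\ [\xi_j,\xi_k]_M\big\rangle.$$

**Lemma 2.** *The matrix $(B_{ij})$ is positive definite at every point of $U$.*

*Proof.* It is a Gram matrix. If it is singular at $p$, there is $\xi\ne0$ such that $\mathfrak m=[\xi,\mathfrak g]$ lies in the isotropy algebra $\mathfrak g_p$. Since $\operatorname{ad}\xi$ is skew-symmetric, $\mathfrak g=\mathfrak m\oplus\ker\operatorname{ad}\xi$. The second summand preserves $\mathfrak m$, so both summands normalize the subalgebra generated by $\mathfrak m$. That subalgebra is therefore a nonzero ideal contained in $\mathfrak g_p$. By simplicity $\mathfrak g_p=\mathfrak g$, so $p$ is fixed. ∎

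Let $(B^{ij})$ be the inverse matrix, and let $\theta^\eta=\langle\eta_M,\cdot\rangle\in\Omega^1(U)$. In $\mathcal W\otimes\mathcal Q'(U)$ define
$$\phi^\eta=c^l\,\theta^\eta\big((\xi_l)_M\big)-\theta^\eta,\qquad
\boxed{\ \alpha=\beta^i(-1)\,b^k(-1)\,B^{ij}\phi^{[\xi_j,\xi_k]}\ }$$
The element $\alpha$ has degree $-2$ and weight $2$.

**Proposition 3.** *Put $\omega=\beta^i\partial c^i-d\alpha$ and $h=\omega(1)+s$. Then $h$ is a local, weight-preserving operator on $\mathcal W\otimes\mathcal Q'(U)$. It preserves basic elements and satisfies $[d,h]=N$.*

*Proof.* We have $\iota_\xi(0)\phi^\eta=\theta^\eta(\xi_M)-\theta^\eta(\xi_M)=0$. Since $\phi^\eta$ has weight $0$, it is horizontal. The $\iota_\xi(n)$ supercommute with $\beta^i(-1)$, $b^k(-1)$ and functions, so $\alpha$ is horizontal too. We claim that
$$L_\xi(n)\alpha=\delta_{n,1}\,\beta^\xi\qquad(n\ge0).\tag{4}$$

For $n=0$, this holds because $\alpha$ is a complete contraction of equivariant tensors. For $n\ge1$, move $L_\xi(n)$ to the right using (3). It kills the weight-zero element $B^{ij}\phi^{[\xi_j,\xi_k]}$. The commutator $\beta^{[\xi,\xi_i]}(n-1)$ also contributes zero, because no $\gamma$ occurs. Hence
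$$L_\xi(n)\alpha=\beta^i(-1)\,B^{ij}\,b^{[\xi,\xi_k]}(n-1)\,\phi^{[\xi_j,\xi_k]}.$$
For $n\ge2$ this vanishes by weight. For $n=1$ and $\xi=\xi_l$ it equals $\beta^iB^{ij}B_{jl}=\beta^l$, since $b^\zeta(0)\phi^\eta=\langle\eta_M,\zeta_M\rangle$. This proves (4).

Now $\iota_\xi(n)(\beta^i\partial c^i)=\delta_{n,1}\beta^\xi$ and $\iota_\xi(n)d\alpha=L_\xi(n)\alpha$. So $\omega$ is horizontal by (4). By (1) and Lemma 1(i), $h$ anticommutes with every $\iota_\xi(n)$. Since $d\omega=d(\beta^i\partial c^i)$, Lemma 1 gives $[d,h]=N$.

If $x$ is basic, then $hx$ and $d(hx)=Nx-h\,dx$ are horizontal, so $hx$ is basic. Finally, $s$ and $\omega(1)$ are both local and preserve weight. ∎

## 4. Localization and nonvanishing

The next statement is the localization isomorphism of [LLS3, Theorem 1.6].

**Proposition 4.** *Let $M$ be a closed $G$-manifold with fixed set $F$. For $w>0$, restriction gives an isomorphism*
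$$\mathbf H(M)[w]\ \cong\ \mathbf H(F)[w]=\mathbf H(\mathrm{pt})[w]\otimes H^*(F).$$

*Proof.* The basic complex of $F$ is $\mathcal W_{\rm bas}\otimes\mathcal Q'(F)$, so the equality follows from Lemma 1(i).

Choose an invariant tubular neighborhood $\pi:Y\to F$, viewed as a $G$-vector bundle. Choose an invariant function $\rho$ with compact support in $Y$ that equals $1$ near $F$. Restriction of basic elements to $F$ is onto, because $\rho\,\pi^*u$ restricts to $u$. It remains to show that its kernel is acyclic in weight $w$.

Let $x$ be a basic cocycle of weight $w$ with $x|_F=0$. Define $\mu:Y\times\mathbb R\to Y$ by $\mu(v,t)=tv$, and let $j_t(v)=(v,t)$. On $Y\times\mathbb R$ put $I=\iota_{\partial/\partial t}(0)$. By (2), $I$ sends $dt$ to $1$ and kills functions and all other coordinate generators. So $I$ supercommutes with the $\iota_\xi(n)$ and $L_\xi(n)$, and $[d,I]$ differentiates coefficient functions with respect to $t$. Therefore the coefficientwise integral
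$$y=\int_0^1 \big(j_t^*\,I\,\mu^*x\big)\,dt$$
is basic on $Y$, and
$$dy=\int_0^1\frac{d}{dt}\big(j_t^*\mu^*x\big)\,dt=x|_Y-\pi^*(x|_F)=x|_Y.$$
Also $y|_F=0$, because $\mu^*x$ restricts to zero on $F\times\mathbb R$.

The basic cocycle $x'=x-d(\rho y)$ vanishes near $F$. Since $h$ is local, $hx'$ extends by zero from $U$ to $M$. Proposition 3 gives
$$x=d\big(\rho y+w^{-1}hx'\big).$$
This primitive is basic and restricts to zero on $F$. ∎

The whole weight-one part of $\mathbf H(\mathrm{pt})$ is computed in [LL]. We need only one class.

**Lemma 5.** $\mathbf H^4(\mathrm{pt})[1]\ne0$.

*Proof.* Let $z=\gamma^i\partial\gamma^i=\tfrac12\partial(\gamma^i\gamma^i)$. It is closed by antisymmetry of $f_{ijk}$, and horizontal because it contains no $c$. So it is a basic cocycle of degree $4$ and weight $1$.

Suppose $z=dx$, with $x$ basic of degree $3$ and weight $1$. Put $q=\tfrac12\beta^j\beta^j$. Then
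$$q(2)z=\beta^j(0)\beta^j(1)z=m.$$
On the other hand $dq=-\beta^jb^j$, so
$$(dq)(2)\,x=-\sum_k\beta^j(k)\,b^j(1-k)\,x=0.$$
Here the terms with $k\le1$ vanish because $x$ is horizontal, and those with $k\ge2$ vanish by weight. Also $q(2)x\in\mathcal W^{-1}[0]=0$. Hence
$$m=q(2)\,dx=d\big(q(2)x\big)-(dq)(2)\,x=0,$$
a contradiction. ∎

## 5. A sphere with three fixed circles

We use four classical facts.

* **(A)** Smooth self-maps of a sphere with the same degree are smoothly homotopic [M1, §7].
* **(B)** For a closed submanifold $X$ of Euclidean space, the Gauss map of the boundary of a thin tube around $X$ has degree $\chi(X)$ [M1, §6].
* **(C)** For a maximal torus $T$, the number $\chi(G/T)$ is the order of the Weyl group [HS]. Equivalently, $\chi(G/N_G(T))=1$.
* **(D)** An $(n-1)$-handle and an $n$-handle cancel if, after an isotopy, the attaching sphere of the second meets the belt sphere of the first transversely in one point [M2, §5]. No group action is involved here.

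For a Euclidean space $V$, identify $S^V=V\cup\{\infty\}$ with the unit sphere of $V\oplus\mathbb R$ by stereographic projection. A *collapse* $\kappa:V\to S^V$ is a smooth $O(V)$-equivariant map that stretches a small open ball about $0$ radially onto $V$ and sends everything else to $\infty$.

Let $W$ be the space of symmetric endomorphisms of $\mathfrak g$, with $G$ acting by conjugation. Its dimension is $n=m(m+1)/2$. Write $W=V\oplus\mathbb Re$, where $V$ is the traceless part and $e$ is a scalar endomorphism of norm $1$. The eigenspaces of an invariant symmetric endomorphism are ideals, so $V^G=0$. Let $S=S^V$ be the unit sphere of $W$, with $e=\infty$. Its fixed points are $\pm e$.

**Lemma 6.** *There is a smooth equivariant map $f:S\to S$ of degree $1$ with $f(e)=f(-e)=e$.*

*Proof.* The traceless part of the orthogonal projection onto the Lie algebra of $T$ has stabilizer $N_G(T)$. Its orbit $X\subset V\setminus\{0\}$ has $\chi(X)=1$ by (C). Take a thin closed tube around $X$ that misses $0$. Its points are uniquely of the form $p+\nu$, with $p\in X$, $\nu\perp T_pX$ and $|\nu|\le\varepsilon$.

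Choose a collapse $\kappa$ of radius less than $\varepsilon$. Put $f(p+\nu)=\kappa(\nu)$ on the tube, and $f=\infty$ elsewhere. This map is smooth and equivariant, and it sends both $0$ and $\infty$ to $\infty$.

The degree of $f$ is that of the map $p+\nu\mapsto\nu$ from the tube to the $\varepsilon$-ball, relative to their boundaries. This equals the degree of the boundary map, which is $\varepsilon$ times the Gauss map. By (B) it is $\chi(X)=1$. ∎

**Proposition 7.** *There is a smooth $G$-manifold $\Sigma$, diffeomorphic to $S^{2n-1}$, whose fixed set is three circles. Along one of them the tangent representation is $E=V\oplus W$.*

*Proof.* Let $P=S\times S^W$, and let $D$ be the open unit ball of $W$. For any smooth map $g:S\to S$, define
$$\varphi_g:S\times D\to P,\qquad \varphi_g(x,v)=\left(\frac{g(x)+v}{|g(x)+v|},\ |g(x)+v|\,x\right).$$
This is an open embedding. Indeed, it is the open embedding $(x,v)\mapsto(x,g(x)+v)$ into $S\times(W\setminus0)$, followed by the involution $(x,tu)\mapsto(u,tx)$, where $u\in S$ and $t>0$.

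Let $\Sigma$ be the result of surgery on $P$ along $\varphi_f$. That is, glue $P\setminus\varphi_f(S\times0)$ to $D\times S$ by
$$\varphi_f(x,ty)\sim(tx,y)\qquad(x,y\in S,\ 0<t<1).$$
The gluing is equivariant, so $\Sigma$ is a smooth $G$-manifold.

*The underlying manifold.* Forget the action. Then $P$ bounds $S^{n-1}\times D^{n+1}$, which is a $2n$-disk with one $(n-1)$-handle. Its belt sphere is $\{u\}\times S^W$ for a point $u\in S$. Attaching an $n$-handle along $\varphi_f$ gives a manifold with boundary $\Sigma$.

By (A), $f$ is smoothly homotopic to the identity, so $\varphi_f$ is isotopic to $\varphi_{\rm id}$. The attaching sphere of $\varphi_{\rm id}$ is $\{(x,x):x\in S\}$, which meets the belt sphere transversely in the single point $(u,u)$. By (D) the handles cancel, so $\Sigma\cong\partial D^{2n}$.

*The fixed set.* The set $P^G$ consists of the two circles $\{\pm e\}\times(\mathbb Re\cup\{\infty\})$. Since $f(\pm e)=e$,
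$$\varphi_f(\pm e,te)=\big(e,\ \pm(1+t)e\big)\qquad(|t|<1).$$
So the circle over $-e$ is untouched, and its tangent representation is $V\oplus W$. The circle over $e$ is cut at $(e,\pm e)$ into an inner arc, containing $(e,0)$, and an outer arc, containing $(e,\infty)$.

The fixed set of $D\times S$ consists of two intervals. By the displayed formula, $D^G\times\{-e\}$ joins the two ends of the inner arc, and $D^G\times\{e\}$ joins the two ends of the outer arc. This gives three circles in all. ∎

## 6. Proof of the theorem

Let $M_0=S^E$. Its fixed set is one circle, with tangent representation $E$. Inductively, let $M_{r+1}=M_r\,\#\,\Sigma$ be the equivariant connected sum at fixed points with tangent representation $E$. The two circles through these points merge into one, which still has tangent representation $E$. The other circles are unchanged. So $M_r$ is a standard sphere of dimension $2n-1=m^2+m-1$, and its fixed set is $2r+1$ circles.

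*Part 1.* Take an equivariant chart, modeled on $E$, at a fixed point of $M_r$. A collapse in this chart, extended by $\infty$, is an equivariant map $M_r\to S^E$ of degree $\pm1$. It is therefore an ordinary homotopy equivalence. The induced map
$$EG\times_GM_r\longrightarrow EG\times_GS^E$$
of bundles over $BG$ is a homotopy equivalence on fibers, hence a weak equivalence. Thus $H^*_G(M_r;R)\cong H^*_G(S^E;R)$ as graded $H^*(BG;R)$-algebras.

*Part 2.* By Proposition 4, each fixed circle contributes
$$a=\dim\mathbf H^4(\mathrm{pt})[1]+\dim\mathbf H^3(\mathrm{pt})[1]$$
to $\dim\mathbf H^4(M_r)[1]$. This number is finite because each $\mathcal W^p[1]$ is finite-dimensional. It is positive by Lemma 5. ∎

**Remark.** The center of $G$ acts trivially on these spheres. To obtain effective actions, add to $V$ a faithful representation with no nonzero fixed vectors. The construction uses only that $V^G=0$ and that $V\setminus0$ contains an orbit of Euler characteristic $1$, so only the dimension of the sphere changes.

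## References

[B] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[BG] J. Becker and D. Gottlieb, The transfer map and fiber bundles, *Topology* 14 (1975), 1–12.

[GKM] M. Goresky, R. Kottwitz and R. MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, *Invent. Math.* 131 (1998), 25–83.

[HS] H. Hopf and H. Samelson, Ein Satz über die Wirkungsräume geschlossener Liescher Gruppen, *Comment. Math. Helv.* 13 (1941), 240–251.

[L] A. Linshaw, Chiral equivariant cohomology of a point: a first look, arXiv:1007.3015.

[LL] B. Lian and A. Linshaw, Chiral equivariant cohomology I, *Adv. Math.* 209 (2007), 99–161.

[LLS2] B. Lian, A. Linshaw and B. Song, Chiral equivariant cohomology II, *Trans. Amer. Math. Soc.* 360 (2008), 4739–4776.

[LLS3] B. Lian, A. Linshaw and B. Song, Chiral equivariant cohomology III, *Amer. J. Math.* 132 (2010), 1549–1590; arXiv:0705.0207.

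[LLS4] B. Lian, A. Linshaw and B. Song, Chiral equivariant cohomology of spheres, *Contemp. Math.* 557 (2011), 41–75.

[M1] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[M2] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.

[O] R. Oliver, Smooth compact Lie group actions on disks, *Math. Z.* 149 (1976), 79–96.
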